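\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cCH}{\mathcal{CH}^+}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfC}{\mathsf C}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal regularity at the Cauchy horizon]{Optimal regularity of linear waves at the Cauchy horizon of cosmological black holes}
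\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hintz and Vasy showed that smooth scalar waves have Sobolev regularity $1/2+\alpha_0/\kappa_1-0$ at the Cauchy horizon of cosmological black holes, where $\alpha_0$ is the spectral gap and $\kappa_1$ the surface gravity. This exponent has been expected to be sharp. We prove that it is sharp for every subextremal rotating Kerr--de Sitter black hole, and for every subextremal charged Reissner--Nordstr\"om--de Sitter black hole off two explicit algebraic curves. Both curves contain arcs on which it is not sharp: there the fundamental quasinormal mode is analytic across the Cauchy horizon. The proof rests on the fact that a mode which is smooth at all three horizons comes from a polynomial solution of the radial equation.
\end{abstract}

\maketitle

\section{Introduction}

We determine how regular smooth solutions of $\Box_gu=0$ are at the Cauchy horizon of four-dimensional Reissner--Nordstr\"om--de Sitter (RNdS) and Kerr--de Sitter (KdS) black holes. Both families are described by the quartic
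\[
 \Delta(r)=(r^2+a^2)(1-\lambda r^2)-2Mr+Q^2,\qquad \lambda=\Lambda/3>0,\quad M>0,
\]
with $a=0<Q$ for RNdS and $Q=0<a$ for KdS. We always assume that the black hole is \emph{subextremal}, meaning that $\Delta$ has roots $r_0<0<r_1<r_2<r_3$. The Cauchy horizon $\cCH$, the event horizon and the cosmological horizon lie at $r_1,r_2,r_3$, and have surface gravities $\kappa_1,\kappa_2,\kappa_3$.

The \emph{spectral gap} $\alpha_0$ is the infimum of the decay rates of the non-constant quasinormal modes. We compare it with
\[
 \beta:=\sup\{b:\ \text{all waves with smooth data are locally in $H^{1/2+b}$ up to }\cCH\}.
\]
Hintz and Vasy \cite[Theorem 1.1]{HV} proved $\beta\geq\alpha_0/\kappa_1$ for RNdS and for slowly rotating KdS. They left open whether modes are really as singular as this bound allows. Equality has since been expected \cite[\S1.1]{H25}, and it is the working assumption in numerical studies of strong cosmic censorship \cite{C,DERS}. We show that it holds with few exceptions, and that exceptions do occur.

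Up to scaling, the RNdS black holes are parametrized by the triangle $0<\eta<z<2$ through
\begin{equation}\label{EqParam}
 \Lambda M^2=\frac{3\eta z}{4(1+\eta)^3},\qquad \frac{Q^2}{M^2}=\frac{(1+\eta)(z-\eta)}{z};
\end{equation}
see \S\ref{SecRN}. Put
\begin{align*}
 D_0&=z(z-1)(3-z)+\eta(2z^2-4z-3)-\eta^2z,\\
 D_1&=(z^2-1)(z-2)(z-4)-\eta(z+2)(2z^2-8z+5)+\eta^2(z^2+2z+4).
\end{align*}
The initial surface $H_I$, the time function $t_0$ and the region $\cU$ adjacent to $\cCH$ are defined in \S\ref{SsGeo}.

\begin{thm}\label{ThmMain}
Let $g$ be a subextremal KdS metric with $a\neq0$, or a subextremal RNdS metric with $Q\neq0$. Let $\Box_gu=0$, with smooth data on $H_I$.
\begin{enumerate}
\item We have $u=u_0+u'$ with $u_0\in\C$. For every $0<\alpha<\alpha_0$, the function $u'$ and all its derivatives along stationary vector fields tangent to $\cCH$ are $O(e^{-\alpha t_0})$ on $\cU$ and lie in $e^{-\alpha t_0}H^{1/2+\alpha/\kappa_1-0}(\cU)$.
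\item In the RNdS case assume $D_0D_1\neq0$; in the KdS case no further assumption is made. Then
\[
 \beta=\alpha_0/\kappa_1.
\]
More precisely, for a residual set of smooth data, $u$ is not in $H^{1/2+b}$ near any point of $\cCH$, for any $b>\alpha_0/\kappa_1$. If the infimum defining $\alpha_0$ is attained, this also holds for $b=\alpha_0/\kappa_1$.
\end{enumerate}
\end{thm}

Neither of the two curves can be dropped from the hypothesis.

\begin{thm}\label{ThmExc}
For $\ell=0,1$, the curve $D_\ell=0$ contains an analytic arc ending at $(\eta,z)=(0,1)$, along which
\[
 Q^2/M^2=1+(-1)^\ell\tfrac83(\Lambda M^2)^2+O((\Lambda M^2)^3).
\]
On this arc, for small $\Lambda M^2$, we have $\alpha_0=2\kappa_1\kappa_3/(\kappa_1+\kappa_3)$. The modes with this decay rate have spherical harmonic degree $\ell$ and extend analytically across $\cCH$, and
\[
 \beta=\alpha_0/\kappa_1+(4+o(1))\Lambda M^2>\alpha_0/\kappa_1.
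\]
\end{thm}

For the Klein--Gordon equation with small mass, which is also covered in \cite{HV}, the exponent is sharp without exception; see Proposition~\ref{PropKG}.

The main new results are Theorem~\ref{ThmMain}(2) and Theorem~\ref{ThmExc}. For \emph{some} $\alpha>0$, part (1) follows from \cite{HV} (see also Hintz--Klein \cite{HK}), the expansions of Petersen--Vasy \cite{PV}, and the recent mode stability theorem of Hintz \cite{H26}. We use \cite{PV,H26} as inputs. To reach all $\alpha<\alpha_0$ we also construct the least damped modes generated by trapping. Such modes are due to S\'a Barreto--Zworski \cite{SZ} in spherical symmetry and to Dyatlov \cite{D12} for small $a$.

For $\Lambda=0$, singular behavior of waves at $\cCH$ was proved by Luk--Oh \cite{LO} and, under assumptions on the event horizon, by Luk--Sbierski \cite{LS}. For $\Lambda>0$, Dafermos--Shlapentokh-Rothman \cite{DS} obtained it for rough data. Kehle \cite{K} used singular quasinormal modes for $\Lambda<0$. Dias--Reall--Santos \cite{DRS} found that modes of the BTZ black hole can be smooth at $\cCH$. Miguel \cite{Mi} searched for this coincidence, numerically for gravito-electromagnetic modes of RNdS and by a WKB argument for KdS, and concluded that it is absent there. Theorem~\ref{ThmExc} shows that it does occur for scalar waves.

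We do not determine how far along the two curves the failure of sharpness extends. The proof shows that it can fail only where $\alpha_0=2\kappa_1\kappa_3/(\kappa_1+\kappa_3)$. Higher dimensions are not treated.

\subsection{Geometric setup}\label{SsGeo}
Let $\Xi=1+\lambda a^2$, $\Delta_\theta=1+\lambda a^2\cos^2\theta$ and $\varrho^2=r^2+a^2\cos^2\theta$. Then
\[
 g=-\frac{\Delta(dt-a\sin^2\theta\,d\phi)^2}{\Xi^2\varrho^2}+\varrho^2\Bigl(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\Bigr)+\frac{\Delta_\theta\sin^2\theta\,(a\,dt-(r^2+a^2)d\phi)^2}{\Xi^2\varrho^2},
\]
and $\varrho^2\Box_g=\pa_r\Delta\pa_r-\Delta^{-1}\sfk^2-\sfC$, where
\[
 \sfk=-\Xi\bigl((r^2+a^2)\pa_t+a\pa_\phi\bigr),\qquad
 \sfC=-\frac{1}{\sin\theta}\pa_\theta\Delta_\theta\sin\theta\,\pa_\theta-\frac{\Xi^2(a\sin^2\theta\,\pa_t+\pa_\phi)^2}{\Delta_\theta\sin^2\theta}.
\]
The operators $\pa_t,\pa_\phi,\sfC$ commute with $\varrho^2\Box_g$. For $0\le j\le3$ we set
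\[
 \kappa_j=\frac{|\Delta'(r_j)|}{2\Xi(r_j^2+a^2)},\qquad \Omega_j=\frac{a}{r_j^2+a^2},\qquad
 \frac1{\kappa_*}:=\frac1{\kappa_1}+\frac1{\kappa_3}=\frac1{\kappa_0}+\frac1{\kappa_2}.
\]
The last equality holds because the residues of $(r^2+a^2)/\Delta$ sum to zero. In particular $\kappa_*<\kappa_j$ for all $j$.

Let $r_*'=\Xi(r^2+a^2)/\Delta$ and $\varphi'=\Xi a/\Delta$. The coordinates $(t+r_*,\phi+\varphi)$ extend $g$ across the event horizon. The coordinates $(t_0,\phi_0)=(t-r_*,\phi-\varphi)$ extend it across the cosmological and Cauchy horizons. Fix $r_-\in(r_1,r_2)$ and $r_+>r_3$. On $r_-\leq r\leq r_+$, fix a smooth function $t_*$ with spacelike level sets such that $t_*-t$ depends only on $r$. Data are posed on $H_I=\{t_*=0,\ r_-\leq r\leq r_+\}$.

Causal curves in $r_1<r\leq r_-$ satisfy $|dt/dr|\leq|r_*'|+C|\Delta|^{-1/2}$. Thus $t_0$ decreases at most by a constant along past directed ones. For large $T_0$, the region $\cU=\{r_1<r<r_-,\ t_0>T_0\}$ therefore lies in the domain of dependence of $\{r=r_-,\ t_*\geq1\}$, and hence in that of $H_I$. We write $\cCH=\{r=r_1,\ t_0>T_0\}$. Sobolev spaces on $\cU$ consist of restrictions to $\cU$, and refer to the product structure $\R_{t_0}\times\R_r\times\Sph^2_{\theta,\phi_0}$.

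\subsection{Strategy of the proof}
A mode with decay rate $\alpha$ is either smooth at $\cCH$ or not in $H^{1/2+\alpha/\kappa_1}$. So we must decide whether the least damped modes can be smooth there. The radial equation is Fuchsian, and its monodromy at infinity is trivial. Smoothness at three horizons then forces the solution to be a polynomial times an explicit factor, and $\alpha$ to be an integer multiple of $\kappa_*$ or $\kappa_2$ (\S\ref{SsPoly}).

At the multiples of $\kappa_*$, the same polynomial structure gives the sign of the Wronskian which defines resonances (\S\ref{SsSign}). Sign changes produce non-oscillating modes. Together with the modes generated by trapping, they give $\alpha_0<3\kappa_*$ for RNdS (\S\ref{SecRN}) and $\alpha_0<2\kappa_*$ for KdS (\S\ref{SecKdS}). This leaves finitely many cases, which we check by hand. For Theorem~\ref{ThmExc} we locate all shallow resonances of small, nearly extremal black holes in \S\ref{SsSmall}.

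Polynomial solutions of black hole radial equations are familiar from algebraically special modes \cite{Ch,CZ}. The polynomial space and the intertwining operator used below are those of `type B' quasi-exactly solvable operators \cite{GT}.

\section{Resonant states at the Cauchy horizon}

\subsection{Partial asymptotics and decay}
We write frequencies as $\sigma=-is$, so that $\Re s$ is the decay rate, and we let $\N=\{1,2,\dots\}$. A \emph{resonant state} is a non-zero solution $u$, smooth in $r_1<r\leq r_+$, with $\pa_tu=-su$ and $\pa_\phi u=imu$ for some $m\in\Z$. We then call $s$ a \emph{resonance}. Generalized resonant states satisfy $(\pa_t+s)^nu=0$ for some $n$ instead. Thus $\alpha_0$ is the infimum of $\Re s$ over the non-zero resonances.

Let $2\gamma_0$ be the minimum of the expansion rates $\nu$, with respect to $t$, of the trapped null-geodesics; see \eqref{EqNu}. We use the following known result.

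\begin{thm}\label{ThmExt}
For each $(s,m)$, the resonant states span a finite-dimensional space. The only generalized resonant states with $\Re s\leq0$ are the constants. For $\alpha<\gamma_0$, there are finitely many resonances with $\Re s\leq\alpha$. Every wave with smooth data is a finite sum of generalized resonant states with $\Re s\leq\alpha$, plus a remainder which, with all its stationary derivatives, is $O(e^{-\alpha t_*})$ in $r_-\leq r\leq r_+$.
\end{thm}

For RNdS see \cite[\S\S2.4--2.5]{HV}. For KdS, the second assertion is \cite[Theorem 1.1]{H26}. The others are proved in \cite{PV}, in the framework of \cite{V}. The width $\gamma_0$ of the strip comes from the estimate at normally hyperbolic trapping in \cite[Theorem 1]{D16}, after the reduction in \cite[Lemma 4.3]{D15}.

The next two propositions are proved in the appendices.

\begin{prop}\label{PropTrap}
There are resonances $s_n$ with $\Re s_n\to\gamma_0$; for RNdS, they satisfy $|\Im s_n|\to\infty$. In particular $0<\alpha_0\leq\gamma_0$.
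\end{prop}

\begin{prop}\label{PropInt}
Let $0<\alpha<\alpha'$. Suppose that a smooth wave $u'$ and all its stationary derivatives are $O(e^{-\alpha't_*})$ on $r=r_-$. Then $u'$ has the properties stated in Theorem~\ref{ThmMain}(1) for this $\alpha$.
\end{prop}

These three statements prove Theorem~\ref{ThmMain}(1).

\subsection{The radial equation}
The operator $\sfC$ acts on the space of resonant states with given $(s,m)$, so it has an eigenvector there. Hence every resonance has a \emph{separated} state $e^{-st+im\phi}S(\theta)R(r)$, where $e^{im\phi}S\in C^\infty(\Sph^2)$ and
\begin{gather}
 -\frac{(\Delta_\theta\sin\theta\,S')'}{\sin\theta}+\frac{\Xi^2(m+ias\sin^2\theta)^2}{\Delta_\theta\sin^2\theta}S=ES,\label{EqAng}\\
 (\Delta R')'=\Bigl(E+\frac{k^2}{\Delta}\Bigr)R,\qquad k=\Xi\bigl((r^2+a^2)s-iam\bigr).\label{EqRad}
\end{gather}
The indicial roots of \eqref{EqRad} at $r_j$ are $\pm\mu_j/2$, where
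\[
 \mu_j=\frac{2k(r_j)}{|\Delta'(r_j)|}=\frac{s-im\Omega_j}{\kappa_j},\qquad \mu_0+\mu_2=\mu_1+\mu_3.
\]
For $j=1,2,3$, the solution is smooth at the horizon $r=r_j$ if and only if $|r-r_j|^{\mu_j/2}R$ is smooth there, or equivalently analytic. We then call $R$ \emph{outgoing} at $r_j$. In the coordinates $(t_0,\phi_0)$, the radial factor is $w=e^{-\int k/\Delta}R$, and it solves
\begin{equation}\label{EqW}
 \mathcal Lw:=(\Delta w')'+2kw'+k'w=Ew.
\end{equation}
We call a separated resonant state with $\Re s>0$ \emph{exceptional} if it is smooth up to $\cCH$.

\begin{lemma}\label{LemGeneric}
Suppose there is a non-exceptional separated resonant state with $\Re s>0$. Then for a residual set of smooth data, $u$ is not in $H^{1/2+\Re s/\kappa_1}$ near any point of $\cCH$.
\end{lemma}

\begin{proof}
Let $x=r-r_1$ and $b=\Re\mu_1=\Re s/\kappa_1$. We have $w=w_1+fw_2$, with $w_1,w_2$ analytic and $w_2(r_1)\neq0$. Here $f=x^{\mu_1}$ if $\mu_1\notin\N$, and $f=x^{\mu_1}\log x$ otherwise. For $n>b+1$, the $n$-th difference $\delta_h^nf(x)$ is a non-zero homogeneous function of degree $\mu_1$ in $x,h>0$. So $\iint|\delta_h^nf|^2h^{-2-2b}\,dx\,dh$ diverges at the origin, and $f\notin H^{1/2+b}$. As $S$ vanishes on no interval, the state is not in $H^{1/2+b}(O\cap\cU)$ for any small ball $O$ centered on $\cCH$.

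The set of data with $\|u\|_{H^{1/2+b}(O\cap\cU)}\leq n$ is closed, by weak compactness. It lies in a proper linear subspace, so it is nowhere dense. Take the union over $n$ and over a countable base of balls.
\end{proof}

For $j=2,3$, let $R_j$ be the Frobenius solution
\[
 R_j=|r-r_j|^{-\mu_j/2}\sum_{n\geq0}\frac{c_{j,n}|r-r_j|^n}{\Gamma(n+1-\mu_j)},\qquad c_{j,0}=1,
\]
continued to $(r_2,r_3)$. It is entire in $E$ and in the coefficients of $k$, and it depends continuously on $\Delta$. It spans the outgoing solutions at $r_j$ unless $R_j\equiv0$, in which case all solutions are outgoing there. Hence a non-zero solution is outgoing at both $r_2$ and $r_3$ exactly when
\[
 \cW:=\Delta(R_2'R_3-R_2R_3')
\]
vanishes. When $am=0$ we write $\cW(s,E)$; it is real for real $s,E$.

Suppose $\mu_2,\mu_3\notin\N$. Then the inhomogeneous equation has a unique outgoing solution near $r_j$ with a given leading coefficient. Expanding in a parameter, one obtains the usual description of multiplicities. The order of vanishing of $\cW$ in $E$ is the maximal length of a Jordan chain of functions outgoing at both ends. At a simple zero in $s$ there are no generalized radial states other than the resonant ones.

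\begin{lemma}\label{LemLargeE}
For $k$ in a bounded set and $E\gg1$ we have $\cW\neq0$, and $\cW>0$ if $k$ is real.
\end{lemma}

\begin{proof}
Put $\xi=E|r-r_j|/|\Delta'(r_j)|$. As $E\to\infty$, equation \eqref{EqRad} tends to $\pa_\xi\xi\pa_\xi R=(1+\mu_j^2/(4\xi))R$, and $(|\Delta'(r_j)|/E)^{\mu_j/2}R_j\to I_{-\mu_j}(2\sqrt\xi)$. Fix a large $\xi_0>|\mu_j|^2$. At $\xi_0$, this Bessel function has a logarithmic derivative with positive real part, and it is positive if $\mu_j$ is real.

Between the two points where $\xi=\xi_0$ we have $|k^2/\Delta|<E$, so $\Re(\Delta R'\bar R)$ increases for any solution. This quantity is positive for $R_2$ at the left point and negative for $R_3$ at the right point. Hence $\cW\neq0$. For real $k$ we get $R_2,R_2',R_3,-R_3'>0$ on this interval.
\end{proof}

\subsection{Polynomial solutions}\label{SsPoly}

\begin{prop}\label{PropRigid}
For an exceptional state, one of the following holds with some $N\in\N$.
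\begin{itemize}
\item[$(\mathrm A_N)$] $\mu_1+\mu_3=N$, so $\Re s=N\kappa_*$, and $P:=R\prod_{j=0}^3|r-r_j|^{\mu_j/2}$ is a polynomial of degree at most $N$.
\item[$(\mathrm B_N)$] $\mu_2=N$, so $\Re s=N\kappa_2$, and on $(r_2,r_3)$ the function $w$ is a polynomial of degree at most $N$ in $(r-r_2)^{-1}$.
\end{itemize}
Conversely, a non-zero separated solution satisfying $(\mathrm A_N)$ is an exceptional state, and it is analytic across $\cCH$.
\end{prop}

\begin{proof}
Let $x=1/r$. Since $x^4\Delta=-\lambda+O(x^2)$ and $x^2k$ is even, \eqref{EqRad} has the form
\[
 R_{xx}+\bigl(-2/x+O(x)\bigr)R_x+\bigl(c+O(x^2)\bigr)R=0.
\]
The indicial roots are $0$ and $3$, and $1+cx^2/2$ solves the equation up to $O(x^2)$. So no logarithm occurs, and all solutions are holomorphic at $r=\infty$.

For an exceptional state, $h=(r-r_0)^{-\mu_1-\mu_3}P$ is analytic on $[r_1,r_3]$. It solves a Fuchsian equation, all of whose solutions are holomorphic at $\infty$ because $\frac12\sum\mu_j=\mu_1+\mu_3$. The fundamental group of the Riemann sphere minus the four roots is generated by loops in a neighborhood of $[r_1,r_3]$, and these loops fix $h$. So $h$ is a rational function, whose only possible pole is at $r_0$. Its exponent there is $-\mu_1-\mu_3$ or $-\mu_2$. Both have negative real part, so there is a pole, of some order $N$, and $(r-r_0)^Nh$ is a polynomial of degree at most $N$. This gives the two cases, since $w$ is a constant multiple of $h\,\bigl(\frac{r-r_0}{r-r_2}\bigr)^{\mu_2}$. The converse is immediate from the outgoing conditions.
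\end{proof}

\emph{From now on we scale the metric so that $r_1+r_3=1$.} Then $r_0+r_2=-1$. Put
\begin{gather*}
 \delta=r_1r_3-r_0r_2,\qquad \eta=-r_1r_3-r_0r_2,\qquad \eps=\eta/2-\delta^2/4,\\
 y=r-\delta/2,\qquad X=r^2-\eta/2=y^2+\delta y-\eps.
\end{gather*}
Then $X-y=(r-r_1)(r-r_3)$ and $X+y=(r-r_0)(r-r_2)$. A hat denotes division by $\lambda$, so that $\hat\Delta=y^2-X^2$. The function $y$ is negative at $r_1$ and positive at $r_2$, and $X<0$ between these points; hence $\eps>0$. Comparing coefficients, we obtain
\begin{equation}\label{EqRel}
\begin{gathered}
 \lambda^{-1}=1+\eta+a^2,\qquad 2M=\lambda\delta,\qquad 4(a^2+Q^2)=\lambda(\delta^2-\eta^2),\\
 2a^2<\delta^2/2<\eta<\delta<2r_2,\qquad \delta+\eta=2r_2(1+r_2).
\end{gathered}
\end{equation}

Fix $N$. For the even quadratics
\begin{equation}\label{EqK}
 \hat k=Ny(y+\delta)+(\varsigma-N)X,\qquad\varsigma\in\C,
\end{equation}
one computes
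\begin{equation}\label{EqMu}
 \mu_j=\frac{N(r_j+\delta/2)\pm(\varsigma-N)}{2r_j\mp1},
\end{equation}
with the upper signs for $j=1,3$ and the lower signs for $j=0,2$. So they form exactly the affine line of even quadratics on which $\mu_1+\mu_3=N$. In case $(\mathrm A_N)$, comparison with \eqref{EqRad} gives $\varsigma=\Xi s/\lambda$ and $\Im s=2am/(\eta+2a^2)$. If $am=0$, it also gives
\begin{equation}\label{EqZ}
 s=N\kappa_*,\qquad \varsigma=N(1-z/2),\qquad z:=\frac{\delta^2+4a^2}{\eta+2a^2}\in(0,2).
\end{equation}

Let $p=NX(y+\delta)+(\varsigma-N)y$. Then $p/\hat\Delta=-\frac12\sum\mu_j/(r-r_j)$, and $p^2-\hat k^2=q\hat\Delta$ with $q=(\varsigma-N)^2-N^2(y+\delta)^2$. Thus \eqref{EqRad} becomes
\[
 TP:=(\hat\Delta P')'+2pP'+(p'+q)P=\hat EP.
\]
With $j=n-N$, expansion gives
\begin{equation}\label{EqT}
\begin{split}
 Ty^n={}&-j(j+3)y^{n+2}-2\delta j(j+2)y^{n+1}+\tau_jy^n\\
 &+2\delta\eps nj\,y^{n-1}-\eps^2n(n-1)y^{n-2},\\
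 \tau_j={}&(j+\varsigma)(j+\varsigma+1)-j(j+1)\delta^2+\bigl(N+2j(j+N+1)\bigr)\eps.
\end{split}
\end{equation}
So $T$ preserves the $N$-dimensional space $\cP_N$ of polynomials of degree at most $N$ without $y^{N-1}$ term. Every polynomial eigenfunction of degree at most $N$ lies in $\cP_N$, as the coefficient of $y^{N+1}$ shows. The polynomials $\chi_N(\hat E)=\det(\hat E-T|_{\cP_N})$ are
\begin{equation}\label{EqChi}
\begin{split}
 \chi_1&=\hat E-\tau_0,\qquad \chi_2=(\hat E-\tau_0)(\hat E-\tau_{-2})+4\eps^2,\\
 \chi_3&=(\hat E-\tau_0)\bigl[(\hat E-\tau_{-2})(\hat E-\tau_{-3})-24\delta^2\eps\bigr]+12\eps^2(\hat E-\tau_{-3}),
\end{split}
\end{equation}
where in each case $\tau_j$ is taken with the corresponding $N$.

For case $(\mathrm B_N)$, let $x=r-r_2$, and write $\Delta=\sum d_ix^i$ and $k=\sum k_ix^i$. Then $d_4=-\lambda$, $d_3=-4\lambda r_2$, $k_2=\Xi s$, $k_1=2r_2k_2$ and $2k_0=Nd_1$. With $f=\lambda-k_2/x$ we find
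\begin{equation}\label{EqL}
\begin{split}
 \mathcal Lf&=-k_1f+(N-1)d_1k_2x^{-2},\\
 \mathcal Lx^{-2}&=2f+(2d_2-3k_1)x^{-2}+(4-2N)d_1x^{-3}.
\end{split}
\end{equation}
Since $\mathcal L1=k_1+2k_2x$, the function $w$ is a multiple of $f$ if $N=1$, and a combination of $f$ and $x^{-2}$ if $N=2$.

We need two facts about \eqref{EqAng}. First, let $s$ be real and $m=0$, and let $E_0(s)<E_1(s)<\cdots$ be the eigenvalues. The min-max principle gives $-\Xi^2a^2s^2\leq E_0\leq0$ and $2-\Xi^2a^2s^2\leq E_1\leq2\Xi$. By \eqref{EqRel},
\begin{equation}\label{EqE1}
 2+\eta<\hat E_1(s)\leq2+2\eta+4a^2\qquad\text{if }0\leq\Xi s/\lambda\leq2.
\end{equation}
Second, let $am\neq0$ and $s=\alpha+im\Omega$, with $\alpha>0$ and $0<a\Omega<1$. Pairing \eqref{EqAng} with $S$ shows that $\Im E/m$ is an average of $2\Xi^2a\alpha(1-a\Omega\sin^2\theta)/\Delta_\theta$. Hence
\begin{equation}\label{EqImE}
 0<\Im E/m\leq2\Xi^2a\alpha.
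\end{equation}

\begin{lemma}\label{LemOne}
The cases $(\mathrm A_1)$ and $(\mathrm B_1)$ do not occur. In particular, exceptional states have $\Re s\geq2\kappa_*$.
\end{lemma}

\begin{proof}
In case $(\mathrm A_1)$ we have $\hat E=\varsigma^2+\varsigma+\eps$. If $am=0$, then $0<\varsigma<1$ and $0<\hat E<2+\eta$, so $E$ lies strictly between $E_0$ and $E_1$. If $am\neq0$, then $\Omega=2a/(\eta+2a^2)>\lambda a$. Thus $\Im E/m=\Xi\Omega(1+2\Xi\kappa_*/\lambda)>2\Xi^2a\kappa_*$, contrary to \eqref{EqImE}.

In case $(\mathrm B_1)$ we have $E=-2\Xi r_2s$ with $s=\kappa_2+im\Omega_2$. If $am\neq0$, then $\Im E/m<0$, contrary to \eqref{EqImE}. If $am=0$, then $E<-\Xi^2a^2s^2\leq E_0$, because $2\Xi a^2\kappa_2<\Delta'(r_2)<2r_2$.
\end{proof}

\subsection{Existence of non-oscillating modes}\label{SsSign}

\begin{prop}\label{PropSign}
Let $m=0$, and let $\varsigma$ be as in \eqref{EqZ}. If $\hat E\geq\varsigma(\varsigma-1)$, then $\cW(N\kappa_*,E)$ has the same sign as $\chi_N(\hat E)$.
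\end{prop}

\begin{proof}
The operator $\cD=y\pa_y^N-\pa_y^{N-1}$ has kernel $\cP_N$. It satisfies $\cD T=\tilde T\cD$, where
\[
 \tilde T=\hat\Delta\pa_y^2+\bigl((N+1)\hat\Delta'+2p-2\hat\Delta/y\bigr)\pa_y+\varsigma(\varsigma-1)-N\eps-N(N+1)y^2.
\]
It suffices to check this on $y^n$ for large $n$. There it follows from \eqref{EqT}, from $\cD y^n=\frac{j\,n!}{(j+1)!}y^{j+1}$, and from
\begin{align*}
 \tilde Ty^{j+1}={}&-(n+1)(n+2)y^{j+3}-2\delta(n+1)(j+1)y^{j+2}+\tau_jy^{j+1}\\
 &+2\delta\eps(j^2-1)y^j-\eps^2(j+1)(j-2)y^{j-1}.
\end{align*}

Recall that $y>0$ on $[r_2,r_3]$. At $r_2$ and $r_3$, the first order coefficient of $\tilde T$ equals $(N+1-\mu_2)\hat\Delta'(r_2)>0$ and $(N+1-\mu_3)\hat\Delta'(r_3)<0$, since $\mu_2,\mu_3<N$. Let $\hat E$ lie in $I=(\varsigma(\varsigma-1)-N\eps,\infty)$. By the maximum principle, a real solution of $\tilde TG=\hat EG$ which is smooth on $[r_2,r_3]$ has neither a positive maximum nor a negative minimum. So $\tilde T-\hat E$ is injective on $C^\infty([r_2,r_3])$. Consequently $\cD$ annihilates every Jordan chain of $T$ at $\hat E$ in this space, and all such chains lie in $\cP_N$. Thus $\cW$ and $\chi_N$ have the same zeros in $I$.

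Suppose first that $\mu_2,\mu_3\notin\N$. Then the eigenspaces are one-dimensional, so the zeros also have the same orders. The quotient $\cW/\chi_N$ therefore has constant sign on $I$, and it is positive by Lemma~\ref{LemLargeE}.

This argument applies equally to \eqref{EqK} with any nearby real $\varsigma$. By \eqref{EqMu}, a small change of $\varsigma$ makes $\mu_2,\mu_3$ non-integral. The general case follows by continuity.
\end{proof}

\begin{cor}\label{CorExist}
\begin{enumerate}
\item If $N(1-z/2)\leq2$ and $\chi_N(\hat E_1(N\kappa_*))<0$, then $\alpha_0<N\kappa_*$.
\item If $a=0$, $z\geq1$ and $\chi_2(0)>0$, then $\alpha_0<2\kappa_*$.
\item If $z\leq2/3$ and $\delta\leq1/2$, then $\alpha_0<2\kappa_*$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For $s=0$ and $E>0$ we have $R_2,R_2',R_3,-R_3'>0$. So $\cW(s,E_1(s))$ is positive at $s=0$. It is negative at $s=N\kappa_*$ by \eqref{EqE1} and Proposition~\ref{PropSign}, so it vanishes in between.

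(2) Integrate \eqref{EqW}, and its analogue with $k$ replaced by $-k$, to first order in $(s,E)$. For the solution which is outgoing at $r_j$, this gives
\begin{equation}\label{EqFirst}
 \Delta R'/R=(-1)^{j+1}k(r_j)+E(r-r_j)+O(|s|^2+|E|^2),\qquad j=1,2,3.
\end{equation}
Hence $\cW(s,0)=-(r_2^2+r_3^2)s+O(s^2)$, whereas $\cW(2\kappa_*,0)>0$.

(3) Take $N=2$ and $\hat E=\hat E_1(2\kappa_*)$. By \eqref{EqRel} and \eqref{EqE1},
\[
 \tau_0-\hat E\geq\tfrac{28}{9}+\eta-\tfrac12\delta^2-(2+2\eta+\delta^2)\geq\tfrac{10}{9}-\tfrac12-\tfrac38=\tfrac{17}{72}.
\]
Also $\tau_{-2}=z(z-1)-2\delta^2-2\eps<0$ and $4\eps^2<\eta^2<1/4$. So $\chi_2(\hat E)<-\frac{17}{36}+\frac14<0$, and (1) applies.
\end{proof}

\section{Reissner--Nordstr\"om--de Sitter space}\label{SecRN}

Let $a=0$. Then $E=\ell(\ell+1)$, and
\[
 \lambda^{-1}=1+\eta,\qquad\delta^2=\eta z,\qquad\eps=\eta(2-z)/4,\qquad 2\kappa_*=\lambda(2-z).
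\]
The relations \eqref{EqRel} give \eqref{EqParam} and $0<\eta<z<2$. Conversely, for such $(\eta,z)$ the quadratics $X\mp y$ are negative at $y=0$ and have the signs $\pm$ at $r=0$. Their roots are therefore ordered as $r_0<0<r_1<r_2<r_3$.

Put $\rho=1/r$ and $W=\Delta/r^4=\rho^2-2M\rho^3+Q^2\rho^4-\lambda$. The critical points of $W$ in $r>0$ are the photon sphere $r_P\in(r_2,r_3)$ and $r_P'=3M-r_P\in(r_1,r_2)$. Formula \eqref{EqNu} becomes
\begin{equation}\label{EqNuRN}
 4\gamma_0^2=-\tfrac12W\pa_\rho^2W\big|_{r_P}=W(r_P)(1-r_P'/r_P).
\end{equation}

\subsection{Sharpness away from two curves}
For $N=2$ we have $\tau_0=(2-z)(3-z)+2\eps$ and $\tau_{-2}=z(z-1)-2\eta z-2\eps$. Substitution into \eqref{EqChi} gives
\begin{equation}\label{EqD}
 \chi_2(0)=(2-z)D_0,\qquad \chi_2(2+2\eta)=D_1.
\end{equation}
For $\ell\geq2$, the value $\hat E\geq6+6\eta$ exceeds $\tau_0$ and $\tau_{-2}$, so $\chi_2(\hat E)>0$. Thus $(\mathrm A_2)$ occurs exactly when $\ell\in\{0,1\}$ and $D_\ell=0$.

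\begin{lemma}\label{LemB2}
If $(\mathrm B_2)$ occurs, then $\gamma_0\leq\kappa_2$.
\end{lemma}

\begin{proof}
Put $c=Q^2/r_2^2$ and $\xi=2\kappa_2r_2=1-c-3\lambda r_2^2$. By \eqref{EqL},
\[
 (E+2\xi)(E-2d_2+6\xi)=2\xi^2,\qquad d_2=1-6\lambda r_2^2.
\]
This is impossible for $E\geq2$. So $E=0$ and $5\xi=2d_2$. It follows that $\lambda r_2^2=1-5c/3$, $\xi=4c-2$ and $2M/r_2=8c/3$. In the variable $v=1-r_2\rho$, the function $\tilde W=r_2^2W$ then satisfies $\tilde W(0)=0$ and $\tilde W'=(1-v)(\xi-4cv^2)$. At the photon sphere, $4cv^2=\xi$, $\tilde W\leq\xi v$ and $-\tilde W''\leq8cv$. By \eqref{EqNuRN}, $4\gamma_0^2r_2^2\leq\xi^2$.
\end{proof}

\begin{prop}\label{PropGapRN}
Every subextremal RNdS black hole has $\alpha_0<3\kappa_*$.
\end{prop}

\begin{proof}
Write $D_0=z(z-1)(3-z)-\eta\bigl(5-2(z-1)^2+\eta z\bigr)$.

\emph{Case 1: $z\geq1+\delta$.} With $v=z-1\in(0,1)$ we have $\eta z\leq v^2$. So
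\[
 zD_0\geq v(1+v)^2(2-v)-v^2(5-v^2)=2v(1-v)>0,
\]
and Corollary~\ref{CorExist}(2) applies.

\emph{Case 2: $z<1+\delta$ and $r_2\geq1/5$.} By \eqref{EqMu},
\[
 \frac{\kappa_*}{\kappa_3}=\frac12+\frac{1+\delta-z}{2(2r_3-1)}>\frac12.
\]
We use \eqref{EqNuRN}, $r_P'>r_1$ and $(r-r_2)(r_3-r)/r^2\leq(r_3-r_2)^2/(4r_2r_3)$ to get
\[
 4\gamma_0^2\leq\lambda\,\frac{(r_3-r_1)^2}{r_3^2}\,\frac{r_2-r_0}{r_2}\,\frac{(r_3-r_2)^2}{4r_2r_3}
 =\kappa_3^2\,\frac{(1+\eta)(1+2r_2)r_3}{r_2^2(1+r_2+r_3)^2}.
\]
Since $r_3<1$ and $\eta<r_2+r_2^2$, the last fraction is at most
\[
 \frac{(1+r_2+r_2^2)(1+2r_2)}{r_2^2(2+r_2)^2}.
\]
This decreases on $(0,1)$, and equals $1085/121<9$ at $r_2=1/5$. So $\alpha_0\leq\gamma_0<\frac32\kappa_3<3\kappa_*$.

In the remaining cases $r_2<1/5$. Then $\delta+\eta<12/25$ and $\eta<6/25$. By Corollary~\ref{CorExist}(3), we may assume $z\geq2/3$.

\emph{Case 3: $z\geq19/15$.} If $\eta\geq1/9$, then $\delta>3/8$ and $\delta+\eta>12/25$. So $\eta<1/9$. As $z(z-1)(3-z)$ increases on $[1,2]$, we get $D_0>\frac{1976}{3375}-\frac{47}{81}>0$. Corollary~\ref{CorExist}(2) applies.

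\emph{Case 4: $2/3\leq z\leq19/15$.} Take $N=3$, so that $11/10\leq\varsigma\leq2$, and take $\hat E=2+2\eta$. From \eqref{EqT} we read off $\hat E-\tau_{-2}>2+4\eps$ and $\hat E-\tau_{-3}>6\delta^2$. Moreover
\[
 \tau_0-\hat E=\varsigma(\varsigma+1)-2-\tfrac12\eta-\tfrac34\delta^2\geq\tfrac{31}{100}-\tfrac12(\eta+\delta)>\tfrac7{100}>\tfrac23\eta^2\geq6\eps^2.
\]
By \eqref{EqChi}, $\chi_3(\hat E)<-(\hat E-\tau_{-3})\bigl(2(\tau_0-\hat E)-12\eps^2\bigr)<0$. Corollary~\ref{CorExist}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(2) for RNdS]
Choose separated resonant states with $\Re s_n\to\alpha_0$, and with $\Re s_n=\alpha_0$ if the infimum is attained. For large $n$ we have $\Re s_n<\min(3\kappa_*,2\gamma_0)$. Suppose such a state is exceptional. By Proposition~\ref{PropRigid} and Lemmas~\ref{LemOne} and \ref{LemB2}, it is then of type $(\mathrm A_2)$. Thus $s_n=2\kappa_*$ and $D_0D_1=0$, contrary to the hypothesis. Now apply Lemma~\ref{LemGeneric} to each $s_n$ and intersect the residual sets.
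\end{proof}

\subsection{Shallow resonances of small, nearly extremal black holes}\label{SsSmall}
We now let $(\eta,z)\to(0,1)$. Then $\delta^2/(4\eps)\to1$, and $\lambda,\kappa_1,\kappa_2,\kappa_3\to1$. The horizons $r_1,r_2,r_3$ lie at $y\sim-\eps,\eps,1$. The two modes in the next proposition belong to the near-extremal and de Sitter families of \cite{C}. These were constructed, in two separate limits, in \cite{H25} and \cite{HX}. We need the joint limit, and we need to control all frequencies in a strip.

\begin{prop}\label{PropSmall}
For $(\eta,z)$ close to $(0,1)$, the zeros of $\cW$ near $(s,E)=(1,0)$ and near $(1,2)$ are simple in $s$. They form the graphs of holomorphic functions $s_0(E)$ and $s_1(E)$, which are real for real $E$. Write $E=l(l+1)$ with $\Re l>-1/2$. As $(\eta,z)\to(0,1)$, we have $s_0\to l+1$ and $s_1\to l$, uniformly on fixed neighborhoods of $E=0$ and $E=2$. The only non-zero resonances with $\Re s\leq3/2$ are $s_0(0)$, for $\ell=0$, and $s_1(2)$, for $\ell=1$.
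\end{prop}

\begin{proof}
All constants below are independent of $\eta,z,\ell$. By Theorem~\ref{ThmExt} and complex conjugation, we may assume $0\leq\Re s\leq3/2$ and $\omega:=\Im s\geq0$.

\emph{Step 1: $\omega$ is bounded.} Let $x=r_*$, so that $d\rho/dx=-W$. In this step primes denote $x$-derivatives. The function $\psi=rR$ solves $\psi''=(V_0+V_1+s^2)\psi$, where
\[
 V_0=W\,(E+2M\rho-2Q^2\rho^2),\qquad V_1=-2\lambda W/\rho^2=O(1).
\]
Put $\rho_j=1/r_j$, $L=\rho_2-\rho_3$, $d=\min(\rho-\rho_3,\rho_2-\rho)$ and $\la d\ra=1+d$. We have $\rho_3\to1$, $\rho_0\to-1$, $\rho_1-\rho_2\to2$, $L\to\infty$ and $QL\to1$. Hence $W=Q^2\prod(\rho-\rho_j)\asymp d\la d\ra$.

The quadratic factor of $V_0$ is concave, non-negative at $0$, and equal to $E+2\kappa_2r_2+2\lambda r_2^2>0$ at $\rho_2$. So the sextic $V_0$ has three real roots on each side of $(\rho_3,\rho_2)$. It follows that
\[
 |\pa_\rho\log V_0|\leq6/d,\qquad \pa_\rho^2\log V_0\leq-(\rho-\rho_3)^{-2}-(\rho_2-\rho)^{-2},
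\]
and that $V_0$ has a unique maximum $\rho_{\max}$, at which $d\geq L/4$. Place $x=0$ there, and put $v=|\rho-\rho_{\max}|/L$. Integration gives
\begin{equation}\label{EqV}
 v\la d\ra V_0\lesssim-\operatorname{sgn}(x)V_0'\lesssim\la d\ra V_0,\qquad v\asymp\min(1,\la d\ra|x|)\asymp\min(1,L|x|).
\end{equation}

Define
\[
 f(x)=\int_0^x\frac{2\omega^2}{\omega^2+V_0},\qquad U=\frac{(\omega^2-V_0)^2}{\omega^2+V_0}+|fV_0'|.
\]
By \eqref{EqV}, $\log V_0$ decreases at a rate $\asymp1$ in $|x|\geq1$. Together with $|f|\leq2|x|$, this gives
\[
 |f|\la d\ra\lesssim v\bigl(1+\log_+(\omega^2/V_0)\bigr).
\]
Also, $V_0$ changes by a bounded factor over a distance $c/\la d\ra$. So $|f|\la d\ra\gtrsim v$ wherever $V_0\leq3\omega^2$. Where $V_0\notin[\omega^2/3,3\omega^2]$ we have $U\gtrsim\omega^2+V_0$. Combining these bounds with \eqref{EqV}, we obtain everywhere
\begin{equation}\label{EqU}
 f^2\la d\ra^2V_0\lesssim U,\qquad \omega^2\min(1,L^2x^2)\lesssim U.
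\end{equation}

The solution of $d\rho/dx=-W$ extends holomorphically to the disc of radius $c/\la d\ra$ about $x$, and moves by at most $d/2$ there. For $\pm x\geq C$, the difference $\rho-\rho_j$, with $j=3$ or $2$, is a uniformly biholomorphic function of a multiple of $e^{\mp2\kappa_jx}$. So it extends to all imaginary parts and stays of size $O(d)$. In both regions $V_0=O(V_0(x))$ and $V_1=O(1)$. For a small fixed $\vartheta>0$, we may therefore continue $\psi$ to the contour $Z(x)=x+i\vartheta f(x)$. Cauchy's estimates and \eqref{EqU} give, for $\omega\geq1$,
\[
 -(V_0+V_1)(Z)-s^2=\omega^2-V_0(x)+i\vartheta|fV_0'|+O(\vartheta^2U+\omega).
\]

An outgoing $\psi$ is $O(|e^{\pm sZ}|)$ as $x\to\pm\infty$. Since $f\sim2x$, the function $\Psi=\psi\circ Z$ decays exponentially if $\vartheta\omega>1$. Integration by parts yields
\[
 \int\frac{|\Psi'|^2}{Z'}+Z'\bigl((V_0+V_1)(Z)+s^2\bigr)|\Psi|^2\,dx=0.
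\]
Multiply by $-(1-i\vartheta)$ and take imaginary parts, noting that
\[
 (1-i\vartheta)Z'=1+\vartheta^2f'+i\vartheta\,\frac{\omega^2-V_0}{\omega^2+V_0}.
\]
For small $\vartheta$ this gives $\frac\vartheta2\int(|\Psi'|^2+U|\Psi|^2)\leq C\omega\int|\Psi|^2$. By \eqref{EqU} and scaling, $-\pa_x^2+U\gtrsim\min(\omega^2,\omega L)$. So $\Psi=0$ once $\omega$ and $L$ are large.

\emph{Step 2: $\ell$ is bounded.} For bounded $s$, equation \eqref{EqRad} converges, in the variables $Y=y/\eps$ and $y$ respectively, to
\begin{equation}\label{EqLim}
\begin{split}
 \pa_Y(Y^2-1)\pa_YR&=\Bigl(E+\frac{s^2}{Y^2-1}\Bigr)R,\\
 \pa_y\,y^2(1-y^2)\pa_yR&=\Bigl(E+\frac{s^2y^2}{1-y^2}\Bigr)R.
\end{split}
\end{equation}
So the Bessel limits in the proof of Lemma~\ref{LemLargeE} are uniform. Moreover $|k^2/\Delta|=|s|^2/W$ is largest at the ends of the interval used there, where it is less than $E$. Hence $\cW\neq0$ for $\ell\geq C$.

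\emph{Step 3: matching.} Let $s$ be bounded, and let $l$ be near a non-negative integer. Up to factors $2^{\pm s/2}$, the functions $\eps^{\mu_2/2}R_2$ and $R_3$ converge to the solutions
\[
 P_l^s(Y),\qquad y^l(1-y^2)^{-s/2}\,\mathbf F\bigl(\tfrac{l-s}2,\tfrac{l-s+3}2;1-s;1-y^2\bigr)
\]
of \eqref{EqLim}. Here $P_l^s$ is the Legendre function and $\mathbf F$ the regularized hypergeometric function. By the connection formulas \cite[Chapter 5]{O}, these equal $(c_2+o(1))Y^l$ as $Y\to\infty$ and $(c_3+o(1))y^{-l-1}$ as $y\to0$, where
\[
 c_2=\frac{2^l\,\Gamma(l+\frac12)}{\sqrt\pi\,\Gamma(l+1-s)},\qquad c_3=\frac{\Gamma(l+\frac12)}{\Gamma(\frac{l-s}2)\Gamma(\frac{l-s+3}2)}.
\]
These asymptotics may be differentiated.

Fix a small $b>0$. On $\eps/b\leq y\leq b$, the vector $\mathbf v=(R,\hat\Delta\pa_yR/y)$ satisfies
\[
 y\pa_y\mathbf v=\Bigl[\begin{pmatrix}0&1\\E&-1\end{pmatrix}+O(y^2+\eps^2/y^2)\Bigr]\mathbf v.
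\]
The constant matrix has eigenvalues $l$ and $-l-1$, with eigenvectors $(1,l)$ and $(1,-l-1)$. The error has integral $O(b^2)$ against $dy/y$. By Gronwall's inequality, $(b^2/\eps)^{-l}$ times the transfer matrix across this interval equals the spectral projection onto $(1,l)$, up to $O(b^2)+o(1)$. Evaluate $\cW$ at $y=b$. Let first $(\eta,z)\to(0,1)$ and then $b\to0$. This gives
\[
 \eps^{l+\mu_2/2}\,\cW\to(2l+1)c_2c_3,
\]
locally uniformly in $(s,l)$. For integer $l\geq0$ and $\Re s\leq3/2$, the limit vanishes only at $(s,l)=(0,0),(1,0),(1,1)$, and these zeros are simple in $s$. The first accounts for the resonance $0$. Hurwitz's theorem and the implicit function theorem finish the proof.
\end{proof}

\subsection{Improved regularity on the two curves}

\begin{proof}[Proof of Theorem~\ref{ThmExc}]
Modulo quadratic terms at $(0,1)$, we have $D_0=2(z-1)-5\eta$ and $D_1=6(z-1)+3\eta$. So the two arcs are
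\[
 z=1+\tfrac52\eta+O(\eta^2),\qquad z=1-\tfrac12\eta+O(\eta^2).
\]
By \eqref{EqParam}, $\Lambda M^2=\frac34\eta+O(\eta^2)$ and $Q^2/M^2=1\pm\frac32\eta^2+O(\eta^3)$ on them.

The eigenvalues $E_\mp$ of $\lambda T|_{\cP_2}$ tend to $0$ and $2$. By Propositions~\ref{PropRigid} and \ref{PropSmall}, $s_0(E_-)=s_1(E_+)=2\kappa_*$. By \eqref{EqD},
\[
 E_-E_+=\lambda^2(2-z)D_0,\qquad(2-E_-)(2-E_+)=\lambda^2D_1.
\]
On $D_0=0$ this gives $E_-=0$ and $E_+=2-9\eta+O(\eta^2)$. On $D_1=0$ it gives $E_+=2$ and $E_-=-3\eta+O(\eta^2)$. Now $s_0'(0)\to1$ and $s_1'(2)\to1/3$. So on $D_\ell=0$, the shallow resonance of degree $\ell$ is $2\kappa_*$, and the other one is
\[
 \alpha_1=2\kappa_*+(3+o(1))\eta.
\]
In particular $\alpha_0=2\kappa_*$.

By \eqref{EqMu}, the exponents $\mu_2$ and $\mu_3$ at $s=2\kappa_*$ are $1+\delta+o(\delta)$, so they are not integers. Since the zero of $\cW$ is simple, all generalized resonant states at $2\kappa_*$ are combinations of states of type $(\mathrm A_2)$. They are therefore analytic across $\cCH$.

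Propositions~\ref{PropTrap} and \ref{PropSmall} give $\gamma_0\geq3/2$. By Theorem~\ref{ThmExt}, every wave is the sum of a constant, such an analytic state, and a remainder which decays at every rate below $\alpha_1$. Proposition~\ref{PropInt} yields $\beta\geq\alpha_1/\kappa_1$. On the other hand, $2\kappa_*<\alpha_1<\min(3\kappa_*,2\kappa_2)$, so the states at $\alpha_1$ are not exceptional. By Lemma~\ref{LemGeneric}, $\beta=\alpha_1/\kappa_1$. Finally, $\kappa_1\to1$ and $3\eta\sim4\Lambda M^2$.
\end{proof}

\section{Kerr--de Sitter space}\label{SecKdS}

\subsection{An upper bound for the spectral gap}

\begin{lemma}\label{LemChaos}
Every subextremal KdS black hole with $a>0$ has $\gamma_0<\frac23\kappa_2$.
\end{lemma}

\begin{proof}
We use the notation of Appendix~\ref{SecTrap}, and consider the corotating equatorial orbit. It has $K=\varpi r^2-a$ with $\varpi>0$, and $U_1=-2a\Xi<0$. Further,
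\[
 F=n\varpi(r-r_P)\sqrt{r(r+2r_P)},\qquad n=(1+\lambda/\varpi^2)^{1/2}>1.
\]
Since $\Delta=K^2-F^2$ and $K(r_2)=-F(r_2)$, formula \eqref{EqNu} gives
\[
 \nu\leq\frac{F'(r_P)K(r_P)}{\Xi(r_P^2+a^2)},\qquad\text{while}\qquad\kappa_2=\frac{K(r_2)(K'+F')(r_2)}{\Xi(r_2^2+a^2)}.
\]
Put $v=r_2/r_P<1$ and $G=\sqrt{v(v+2)}$. Then
\[
 K(r_2)=\varpi r_P^2(1-v)nG,\qquad K(r_P)=\varpi r_P^2(1-v)(nG+1+v).
\]
From $K(r_2)<\varpi r_2^2$ we get $(1-v)G<v^2$, that is, $v>2/3$. From $0<r_2\Delta'(r_2)-\Delta(r_2)<r_2^2-a^2$ we get $(r_2^2+a^2)/(r_P^2+a^2)\leq2v^2/(1+v^2)\leq v$. Therefore
\[
 \frac{\nu}{\kappa_2}\leq\frac{n\sqrt3\,vG+\sqrt3\,v(1+v)}{n(2v^2+2v-1)+2vG}.
\]
For $2/3<v<1$ we have $\sqrt3\,vG\leq v(2v+1)<\frac43(2v^2+2v-1)$. We also have $\sqrt3(1+v)<2\sqrt3<\frac{32}9<\frac83G$. So $\nu<\frac43\kappa_2$.
\end{proof}

\begin{prop}\label{PropGapKdS}
Every subextremal KdS black hole with $a>0$ has $\alpha_0<2\kappa_*$.
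\end{prop}

\begin{proof}
If $\kappa_2\leq3\kappa_*$, use Lemma~\ref{LemChaos} and Proposition~\ref{PropTrap}. Otherwise \eqref{EqMu} gives
\[
 \frac{2r_2+\delta+z}{2(2r_2+1)}=\frac{\kappa_*}{\kappa_2}<\frac13.
\]
As $\delta<2r_2$, this implies $4\delta+3z<2$. So Corollary~\ref{CorExist}(3) applies.
\end{proof}

\subsection{Results for scalar waves}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(2) for KdS]
Choose separated resonant states with $\Re s_n\to\alpha_0$, and with $\Re s_n=\alpha_0$ if possible. By Proposition~\ref{PropGapKdS} and Lemma~\ref{LemOne}, they are not exceptional for large $n$. Apply Lemma~\ref{LemGeneric}.
\end{proof}

\begin{prop}\label{PropKG}
Fix any subextremal KdS or RNdS metric with $(a,Q)\neq0$. For small $\fm>0$, both conclusions of Theorem~\ref{ThmMain} hold for $\Box_g-\fm^2$, with $u_0=0$ and with $\alpha_0$ the spectral gap of this operator.
\end{prop}

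\begin{proof}
Resonances and high energy estimates are stable under perturbations \cite[\S2.7]{V}. So for small $\fm$, a fixed half plane $\Re s<c$, with $c>0$, contains exactly one resonance $s$. It is simple, has $m=0$, and tends to $0$ with $\fm$. The angular eigenvalue is $E=\fm^2a^2/3+O(|s|^2+\fm^4)$, and $E$ is replaced by $E+\fm^2r^2$ in \eqref{EqRad}. As in \eqref{EqFirst}, a solution which is outgoing at $r_2$ and at $r_j$, $j\in\{1,3\}$, must have
\[
 \Xi(r_2^2+r_j^2+2a^2)\,s=\fm^2\int_{r_2}^{r_j}(r^2+a^2/3)\,dr+O(|s|^2+\fm^4).
\]
For $j=3$, this says that $s/\fm^2$ has a positive limit. The relation then fails for $j=1$. So the state is not smooth at $\cCH$, and the proofs of Lemma~\ref{LemGeneric} and Proposition~\ref{PropInt} apply.
\end{proof}

\appendix

\section{Resonances generated by trapping}\label{SecTrap}

Write covectors as $-\sigma_0\,dt+m_0\,d\phi+\xi_r\,dr+\xi_\theta\,d\theta$. Then $\varrho^2$ times the dual metric function is $\Delta\xi_r^2-K^2/\Delta+p_C$, where
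\[
 K=\Xi\bigl((r^2+a^2)\sigma_0-am_0\bigr),\qquad p_C=\Delta_\theta\xi_\theta^2+\frac{\Xi^2(a\sigma_0\sin^2\theta-m_0)^2}{\Delta_\theta\sin^2\theta}.
\]
Trapped null-geodesics have $p_C>0$, and we normalize $p_C=1$. They lie at a double root $r_P\in(r_2,r_3)$ of $K^2-\Delta$ (see \cite{PV}), and we may assume $K(r_P)>0$. This quartic has no cubic term, so
\[
 K^2-\Delta=C_0(r-r_P)^2(r^2+2r_Pr+c_0),\qquad C_0>0.
\]
Its linear coefficient is $2M>0$, so $c_0<r_P^2$. The last factor is positive on $(r_1,r_2)$, where $\Delta<0$, and it increases for $r>0$. Hence on $[r_2,r_3]$ we have $K>0$ and $K^2-\Delta=F^2$. Here $F$ is analytic and vanishes only at $r_P$, with $F'(r_P)>0$.

Along the Hamilton flow, $\dot r^2=4F^2$ and $\dot t=2KK_1/\Delta-U_1>0$, where
\[
 K_1=\Xi(r^2+a^2),\qquad U_1=\pa_{\sigma_0}p_C=2a\Xi^2(a\sigma_0\sin^2\theta-m_0)/\Delta_\theta.
\]
Let $\la\cdot\ra$ denote the average over the periodic motion in $\theta$. The expansion rate is
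\begin{equation}\label{EqNu}
 \nu=\frac{2F'(r_P)}{\la\dot t\ra},\qquad\la\dot t\ra=\frac{2KK_1}{\Delta}(r_P)-\la U_1\ra.
\end{equation}

Let $a>0$. As a function of $r^2$, $K$ is the tangent line to $\sqrt\Delta$ at $r_P$. The factorization above holds for every $r_P\in(r_2,r_3)$, so $\sqrt\Delta$ is strictly concave in $r^2$. Thus $K(0)$ and $K(ia)=-\Xi am_0$ increase strictly with $r_P$, from $-\infty$ to $\infty$. The function $\chi=a\cos\theta$ satisfies
\[
 \dot\chi^2=-4C_0\bigl(\chi^4+(3r_P^2-c_0)\chi^2+c_0r_P^2\bigr).
\]
So trapped orbits exist exactly for $c_0\leq0$, that is, for $|K(0)|\leq a$. They form a compact interval of radii, with the equatorial orbits at its ends, and $\nu$ is continuous on it. In its interior, $m_0$ vanishes at most once. For $m_0\neq0$ there, the set $\{p_C=1\}\subset T^*(0,\pi)$ is a single regular closed curve.

\begin{proof}[Proof of Proposition~\ref{PropTrap}]
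By density, it suffices to find resonances with $\Re s\to\nu/2$ for such a regular orbit, and for the photon sphere if $a=0$. We look for $\sigma=\sigma_0/h+\zeta$, with $h\to0$ and $\zeta$ in a large fixed disc.

\emph{The angular equation.} We claim that there is an eigenvalue $E=h^{-2}+h^{-1}\upsilon(\zeta)$, holomorphic in $\zeta$, with
\[
 \upsilon=\upsilon_h+\la U_1\ra\zeta+O(h),\qquad \upsilon_h\in\R\text{ bounded}.
\]
For $a=0$, take $h^{-2}=\ell(\ell+1)$ and $\upsilon=0$. For $a>0$, choose $h$ with $m=m_0/h\in\Z$. Then $h^2$ times the operator in \eqref{EqAng} is $P_h+h\zeta U_1+O(h^2)$, where $P_h$ is self-adjoint with symbol $p_C$. By the Bohr--Sommerfeld rule \cite{HR}, the eigenvalues of $P_h$ near $1$ are simple, with spacing $\asymp h$. Let $1+h\upsilon_h$ be one nearest to $1$.

We use the standard averaging method. Choose $G\in C_c^\infty(T^*(0,\pi))$ with $H_{p_C}G=\la U_1\ra-U_1$ on $\{p_C=1\}$. Conjugation by $\exp(i\zeta\operatorname{Op}_hG)$ turns the operator into $P_h+h\zeta\la U_1\ra+B$. The principal symbol of $h^{-1}B$ vanishes on $\{p_C=1\}$, so
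\[
 \|BS\|\lesssim h\|(P_h-1)S\|+h^2\|S\|.
\]
On circles of radius between $Ch^2$ and $ch$ about $1+h\upsilon_h$, the resolvent of $P_h+B$ is then given by a Neumann series. Its Riesz projection has rank one, which proves the claim.

\emph{The radial equation.} Define an increasing analytic coordinate $\xi\in\R$ by $\xi^2/2=\int_{r_P}^rF/\Delta$, and let $J=\xi/F$. Near each horizon, $r$ is a holomorphic function of $e^{-c\xi^2}$ for some $c>0$. So $r$ and $J$ extend holomorphically to $|\arg(\pm\xi)|\leq\vartheta$ for small $\vartheta>0$, with $|J|\asymp1+|\xi|$. The function $\Psi=J^{-1/2}R$ solves $\Psi_{\xi\xi}+(h^{-2}\xi^2+h^{-1}V)\Psi=0$, where
\[
 V=J^2(2KK_1\zeta-\upsilon\Delta)+O\bigl(h(1+|\xi|^2)\bigr),\qquad J(0)^{-2}=(F'\Delta)(r_P).
\]
On the line $\xi=e^{i\vartheta}h^{1/2}x$, this equation reads
\[
 \Bigl(e^{-2i\vartheta}\pa_x^2+e^{2i\vartheta}x^2+\frac{\la\dot t\ra\zeta-\upsilon_h}{F'(r_P)}+O\bigl(h^{1/2}(1+x^2)\bigr)\Bigr)\Psi=0.
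\]
The rotated oscillator $e^{-2i\vartheta}\pa_x^2+e^{2i\vartheta}x^2$ has domain $\{\Psi\in H^2(\R):x^2\Psi\in L^2\}$, compact resolvent, and the simple eigenvalue $i$. The error term is relatively bounded, with bound $O(h^{1/2})$. So the full operator has an eigenvalue
\[
 i+(\la\dot t\ra\zeta-\upsilon_h)/F'(r_P)+O(h^{1/2}),
\]
holomorphic in $\zeta$. By Rouch\'e's theorem, it vanishes at some $\zeta$ with $\Im\zeta=-\nu/2+O(h^{1/2})$.

At either end of the line, the outgoing Frobenius solution behaves like $\exp(i(1+O(h))\xi^2/(2h))$ and decays, while the other one grows. So the eigenfunction is outgoing at both horizons. Thus $s=i\sigma$ is a resonance, with $\Re s=\nu/2+O(h^{1/2})$. For $a=0$ we have $\sigma_0>0$, so $\Im s\to\infty$.
\end{proof}

\section{Conormal regularity at the Cauchy horizon}

Proposition~\ref{PropInt} is essentially contained in \cite{HV}; see also \cite{HK}. We include a short direct proof which is valid for all subextremal parameters.

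\begin{proof}[Proof of Proposition~\ref{PropInt}]
Increasing $\alpha$ slightly, we may assume $b=\alpha/\kappa_1\notin\N$. Cut off the Cauchy data of $u'$ on $r=r_-$ to $t_*>0$, without changing them for $t_*\geq1$. The resulting solution $u$ on $r_1<r\leq r_-$ agrees with $u'$ on $\cU$. Let $x=r-r_1$. We write $f=O(x^c)$ if this bound holds in the norm of $e^{-\alpha t_0}H^j(\R\times\Sph^2)$ for every $j$.

With $d\tau=dr/\Delta$, the equation in Boyer--Lindquist coordinates is $\pa_\tau^2u=\sfk^2u-|\Delta|\sfC u$. Let $|\nabla u|^2$ be the non-negative quadratic form associated with $\sfC$. Since $|\pa_tu|\lesssim|\sfk u|+|\nabla u|$, the energy
\[
 \mathcal E=\int_{\R\times\Sph^2}e^{2\alpha t}\bigl(|\pa_\tau u|^2+|\sfk u|^2+|\Delta|(|\nabla u|^2+|u|^2)\bigr)
\]
satisfies $\pa_\tau\mathcal E\lesssim\mathcal E$. So it grows at most like a power of $1/x$. We may commute with $\pa_t$, $\pa_\phi$ and the elliptic operator $\sfC-\pa_t^2$. Using the equation for higher derivatives, we get $\pa_x^nu=O(x^{-C_n})$ for all $n$.

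We improve this by induction on $n\geq1$ to
\begin{equation}\label{EqCon}
 \pa_x^nu=O(x^{\min(0,b-n)}).
\end{equation}
In the coordinates $(t_0,\phi_0)$, the equation is $(\pa_r\Delta\pa_r+2\sfk\pa_r+\sfk'-\sfC)u=0$. Differentiating it $n-1$ times gives
\[
 \bigl(x\pa_x+n+\kappa_1^{-1}(\pa_t+\Omega_1\pa_\phi)\bigr)\pa_x^nu=xB_n\pa_x^nu+\sum_{i<n}B_i\pa_x^iu.
\]
The $B_i$ are stationary differential operators on $\R\times\Sph^2$ which depend smoothly on $x$. The evolution of the transport operator on the left, from $x'$ to $x<x'$, has norm $O((x/x')^{b-n})$ on each of the weighted spaces.

Suppose $\pa_x^nu=O(x^c)$ with $c\notin\Z\cup(b+\Z)$. Then the right hand side is $O(x^{\min(c+1,0,b-n+1)})$; for $n=1$ this uses $u=O(x^{\min(c+1,0)})$. By Duhamel's formula, $\pa_x^nu=O(x^{\min(c+1,0,b-n)})$. Finitely many iterations give \eqref{EqCon}, and also $u=O(1)$.

By \eqref{EqCon}, $u$ is a polynomial in $x$ plus a remainder $\tilde u$ with $\pa_x^n\tilde u=O(x^{b-n})$ for all $n$. The dyadic piece of $\tilde u$ at $x\sim2^{-i}$ has norm $O(2^{-i(b-b')})$ in $e^{-\alpha t_0}H^{1/2+b'}$. This is summable for $0<b'<b$. The bounds \eqref{EqCon} are preserved by stationary vector fields tangent to $x=0$, and Sobolev embedding on $\R\times\Sph^2$ gives the pointwise estimate. For $\Box_g-\fm^2$, replace $\sfC$ by $\sfC+\fm^2a^2\cos^2\theta$; the remaining term $\fm^2r^2$ affects none of these steps.
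\end{proof}

\begin{thebibliography}{99}
\bibitem{C} V.~Cardoso, J.~L.~Costa, K.~Destounis, P.~Hintz and A.~Jansen, \emph{Quasinormal modes and strong cosmic censorship}, Phys. Rev. Lett. 120 (2018), 031103.
\bibitem{Ch} S.~Chandrasekhar, \emph{On algebraically special perturbations of black holes}, Proc. Roy. Soc. London A 392 (1984).
\bibitem{CZ} G.~B.~Cook and M.~Zalutskiy, \emph{Modes of the Kerr geometry with purely imaginary frequencies}, Phys. Rev. D 94 (2016), 104074.
\bibitem{DS} M.~Dafermos and Y.~Shlapentokh-Rothman, \emph{Rough initial data and the strength of the blue-shift instability on cosmological black holes with $\Lambda>0$}, Class. Quantum Grav. 35 (2018), 195010.
\bibitem{DERS} O.~Dias, F.~Eperon, H.~Reall and J.~Santos, \emph{Strong cosmic censorship in de Sitter space}, Phys. Rev. D 97 (2018), 104060.
\bibitem{DRS} O.~Dias, H.~Reall and J.~Santos, \emph{The BTZ black hole violates strong cosmic censorship}, JHEP 12 (2019), 097.
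\bibitem{D12} S.~Dyatlov, \emph{Asymptotic distribution of quasi-normal modes for Kerr--de Sitter black holes}, Ann. Henri Poincar\'e 13 (2012).
\bibitem{D15} S.~Dyatlov, \emph{Resonance projectors and asymptotics for $r$-normally hyperbolic trapped sets}, J. Amer. Math. Soc. 28 (2015).
\bibitem{D16} S.~Dyatlov, \emph{Spectral gaps for normally hyperbolic trapping}, Ann. Inst. Fourier 66 (2016).
\bibitem{GT} A.~Gonz\'alez-L\'opez and T.~Tanaka, \emph{A new family of $N$-fold supersymmetry: type B}, Phys. Lett. B 586 (2004).
\bibitem{HR} B.~Helffer and D.~Robert, \emph{Puits de potentiel g\'en\'eralis\'es et asymptotique semi-classique}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984).
\bibitem{H25} P.~Hintz, \emph{Quasinormal modes of near-extremal Reissner--Nordstr\"om--de Sitter spacetimes}, arXiv:2504.01734.
\bibitem{H26} P.~Hintz, \emph{Mode stability for the Klein--Gordon equation on subextremal Kerr--de Sitter spacetimes}, arXiv:2608.25868.
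\bibitem{HK} P.~Hintz and C.~Klein, \emph{Universality of the quantum energy flux at the inner horizon of asymptotically de Sitter black holes}, arXiv:2310.19655.
\bibitem{HV} P.~Hintz and A.~Vasy, \emph{Analysis of linear waves near the Cauchy horizon of cosmological black holes}, J. Math. Phys. 58 (2017), 081509.
\bibitem{HX} P.~Hintz and Y.~Xie, \emph{Quasinormal modes of small Schwarzschild--de Sitter black holes}, J. Math. Phys. 63 (2022), 011509.
\bibitem{K} C.~Kehle, \emph{Blowup of the local energy of linear waves at the Reissner--Nordstr\"om--AdS Cauchy horizon}, arXiv:2108.04280.
\bibitem{LO} J.~Luk and S.-J.~Oh, \emph{Proof of linear instability of the Reissner--Nordstr\"om Cauchy horizon under scalar perturbations}, Duke Math. J. 166 (2017).
\bibitem{LS} J.~Luk and J.~Sbierski, \emph{Instability results for the wave equation in the interior of Kerr black holes}, J. Funct. Anal. 271 (2016).
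\bibitem{Mi} F.~S.~Miguel, \emph{Interior quasinormal modes and strong cosmic censorship}, arXiv:2012.10455.
\bibitem{O} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{PV} O.~Petersen and A.~Vasy, \emph{Wave equations in the Kerr--de Sitter spacetime: the full subextremal range}, arXiv:2112.01355.
\bibitem{SZ} A.~S\'a Barreto and M.~Zworski, \emph{Distribution of resonances for spherical black holes}, Math. Res. Lett. 4 (1997).
\bibitem{V} A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces (with an appendix by S.~Dyatlov)}, Invent. Math. 194 (2013).
\end{thebibliography}

\end{document}
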